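\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof.}}{\hfill q.e.d.\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of global rigidity for 3-dimensional cone-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a shorter proof of H.~Weiss' global rigidity theorem for cone-3-manifolds with cone-angles $\leq\pi$. It covers the compact hyperbolic, the finite-volume hyperbolic and the non-Seifert spherical case. The $L^2$-theory of singular Hodge-Dirac operators behind the original proof is replaced by one boundedness lemma, which involves only the scalar Laplacian and applies to all three cases. The deformation is stopped at an orbifold, so Thurston's hyperbolization theorem is not needed. The compactness results of Boileau, Leeb and Porti remain an input.
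\end{abstract}

\section{Introduction}

Let $X$ be a connected, orientable, hyperbolic or spherical cone-3-manifold with cone-angles in $(0,\pi]$. We write $\Sigma$ for its singular locus and $M=X\setminus\Sigma$ for its smooth part. Each singular point is the centre of a {\em standard ball}, a cone over the double of a spherical bigon or triangle. Hence $\Sigma$ consists of geodesic edges, which may be closed, meeting in trivalent vertices. We denote the cone-angles of the edges by $\alpha_1,\ldots,\alpha_N$. The double of a triangle of constant curvature is called a {\em turnover}. See \cite{CHK} for background.

We call a hyperbolic $X$ {\em admissible} if it has finite volume, its boundary (possibly empty) consists of totally geodesic turnovers, and it has finitely many ends, each a cusp over a flat torus or a Euclidean turnover. Closed hyperbolic cone-manifolds are admissible.

As in \cite{Wei2}, the {\em topological type} of $X$ is the homeomorphism type of the pair $(X,\Sigma)$ after balls around the vertices and the turnover cusps have been cut off. We say that $X$ is {\em globally rigid} if it is isometric to every cone-manifold $X'$ of the same class and topological type whose corresponding edges have the same cone-angles. A closed $X$ is {\em Seifert fibered} if it has a Seifert fibration in which $\Sigma$ is a union of fibres.

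We prove the main results of H.~Weiss, \cite[Theorems 1.3, 1.4 and 1.7]{Wei2}:

\begin{thm}[global rigidity: hyperbolic case]\label{hyp}
Every admissible hyperbolic cone-3-manifold with cone-angles $\leq\pi$, in particular every closed one, is globally rigid.
\end{thm}

\begin{thm}[global rigidity: spherical case]\label{sph}
Every closed spherical cone-3-manifold with cone-angles $\leq\pi$ which is not Seifert fibered is globally rigid.
\end{thm}

For closed hyperbolic $X$ without vertices, Theorem \ref{hyp} is due to S.~Kojima \cite{Koj}, who used the local rigidity theorem of C.~Hodgson and S.~Kerckhoff \cite{HK}. Weiss proved local rigidity in the presence of vertices in \cite{Wei1} and extended it to finite volume in \cite{Wei2}. He then decreased the cone-angles to $0$, controlling degenerations with the results of M.~Boileau, B.~Leeb and J.~Porti \cite{BLP}. Local rigidity of closed hyperbolic cone-manifolds was later extended to cone-angles $<2\pi$, cf.~\cite{MzM}, \cite{Wei3}. We know of no other proof of the global theorems.

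We keep the strategy of Kojima and Weiss: change the cone-angles until a classical rigidity theorem applies, and then go back. The proof becomes shorter in three places.

\begin{enumerate}
\item Local rigidity is proved from scratch in Section 2. In \cite{Wei1}, \cite{Wei2} it rests on the essential selfadjointness of a singular Hodge-Dirac operator, on Hodge theory for Hilbert complexes, and on a description of the character variety of the boundary of a core. We observe instead that near $\Sigma$ the relevant harmonic form is the derivative of a harmonic {\em section}, and that such a derivative is bounded (Lemma \ref{bounded}). A cut-off argument and Thurston's dimension bound then suffice, also in the presence of cusps and boundary.
\item We stop at an orbifold, which in \cite{Wei2} is only an intermediate stage. This removes both the passage to cone-angle $0$ and the hyperbolization theorem for Haken manifolds.
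\item The parts of a sequence that escape from its geometric limit are identified by a short convexity argument (Lemma \ref{cap}), without analysing their thin parts.
\end{enumerate}

Several ingredients are borrowed. The Weitzenb\"ock formula is that of \cite{MM}, and its combination with Thurston's bound is the method of \cite{HK}. Separation of variables along edges occurs in all the work on local rigidity, and the connection Laplacian on vector fields is used for gauge fixing in \cite{MzM}. Lemma \ref{cap} adapts the treatment of umbilic surfaces in \cite{BLP}. The volume bound, the use of Dehn filling to pass a limit with new cusps, and the spherical deformation follow \cite{Koj} and \cite{Wei2}.

No rigidity theorem for cone-manifolds is assumed. The substantial results we quote are Theorem \ref{blp} from \cite{BLP} and the theorems of Mostow-Prasad and de Rham, all of which \cite{Wei2} uses as well.

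\section{Local rigidity of cone-3-manifolds}

Let $X$ be as in Theorem \ref{hyp} or \ref{sph}. To each boundary turnover $S$ we attach the {\em funnel} $[0,\infty)\times S$ with metric $dt^2+\cosh^2t\;g_S$. We keep the name $X$ for the result, which is complete and has no boundary. Volume will always mean volume outside the funnels.

A {\em node} is a vertex, a turnover cusp or a funnel. These have a common model. Take three planes in $\mathbf H^3\subset\R^{3,1}$ whose dihedral angles are half the three adjacent cone-angles. Let $w\neq0$ be orthogonal to their unit normals, and put $f=-\langle\cdot,w\rangle$. A standard neighbourhood of the node is the double, along the planes, of the part $\{f\leq\text{const}\}$ of the region they bound. It is a ball, a cusp, or a funnel with a collar according as the three cone-angles have sum $>2\pi$, $=2\pi$ or $<2\pi$.

In each case the normals are linearly independent, so the map sending them to their Gram matrix is a submersion. The model can therefore be varied continuously with the angles, also when their sum passes through $2\pi$. For spherical vertices the same holds with $\R^4$ in place of $\R^{3,1}$.

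The holonomy of $M$ lifts to $\SL_2(\C)$, resp.~to $\SU(2)\times\SU(2)$. Let $\rho$ be the lift, resp.~one of its two factors. Let $\E$ be the flat bundle with fibre $\mathfrak{sl}_2(\C)$ associated with $\Ad\circ\rho$. It carries a natural hermitian metric. Let $d$ be its exterior derivative and $\delta$ the formal adjoint.

In the hyperbolic case $\E=TM\otimes\C$, and $d\sigma(V)=D_V\sigma+iV\times\sigma$, where $D$ is the Levi-Civita connection. In the spherical case let $D$ be the flat connection itself. In both cases $D$ is a metric connection with parallel curvature, $d-D$ is bounded, and
\begin{align}
\delta d\sigma&=D^*D\sigma+c\,\sigma\quad\text{for sections $\sigma$, with $c=2$, resp.~$c=0$,}\label{sec}\\
\|\beta\|^2&\leq\|d\beta\|^2+\|\delta\beta\|^2\quad\text{for compactly supported 1-forms $\beta$.}\label{weitz}
\end{align}
In the spherical case (\ref{weitz}) is Bochner's formula. In the hyperbolic case write $d=d^D+T$. The mixed terms in $d\delta+\delta d$ cancel, cf.~\cite{MM}. This gives (\ref{sec}) and $\|d\beta\|^2+\|\delta\beta\|^2\geq\|T\beta\|^2$. If $\beta$ is viewed as an endomorphism of $TM\otimes\C$, then $|T\beta|^2=|\beta|^2+|\tr\beta|^2$, and (\ref{weitz}) follows.

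\subsection{Analytic properties of cone-3-manifolds}

We write $\Delta=\operatorname{div}\operatorname{grad}$ and use two standard facts.

First, $\Sigma$ has capacity zero. That is, there are cut-off functions $\chi_k\to1$, vanishing near $\Sigma$, with $\int|\nabla\chi_k|^2\to0$ on bounded sets. Hence every $H^1$-function is locally an $H^1$-limit of functions vanishing near $\Sigma$. In particular, if a function $v\geq0$ of class $H^1$ satisfies $\Delta v\geq-Cv$ on $M$, it does so weakly across $\Sigma$.

Second, standard balls are bilipschitz to Euclidean balls. So such a function obeys the mean value inequality \cite[Theorem 8.17]{GT}, and is locally bounded.

\begin{lemma}\label{bounded}
Let $U$ be a standard ball about $p\in\Sigma$. Let $\sigma$ be a section of $\E$ over $U\cap M$ with $d\sigma\in L^2$ and $\delta d\sigma=0$. Then $d\sigma$ is bounded near $p$.
\end{lemma}

\begin{pf}
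Put $v=|D\sigma|$. Differentiate (\ref{sec}) and use that the curvature of $D$ is parallel. With Kato's inequality we obtain on $U\cap M$
\begin{equation}\label{kato}
\Delta|\sigma|\geq0,\qquad\Delta|\sigma|^2\geq2v^2,\qquad\Delta v\geq-Cv\,.
\end{equation}
It is enough to bound $|\sigma|$ and $v$.

\medskip\noindent Step 1: $p$ is an interior point of an edge with cone-angle $\alpha$.

Use Fermi coordinates $(r,\varphi,z)$ about the edge. Integrating inwards along radial segments shows that $\sigma\in L^2$, so $\sigma\in H^1$ near $p$. Interior elliptic estimates on balls of radius comparable to $r$ then give $rD^2\sigma\in L^2$ near $p$.

Develop a neighbourhood of $p$ into a solid cylinder in the model space. On this cylinder choose a smooth unitary frame of $\E$ on which the meridian acts diagonally, with eigenvalues $1,e^{\pm i\alpha}$. (In the hyperbolic case take a radially parallel frame, in the spherical case a parallel one.) Each component $u$ of $\sigma$ satisfies
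$$
u(r,\varphi+\alpha,z)=e^{i\vartheta}u(r,\varphi,z),\qquad\vartheta\in\{0,\pm\alpha\}\,.
$$
In the coordinates $(r\cos\varphi,r\sin\varphi,z)$ the metric is smooth and Euclidean up to $O(r^2)$. If $\Delta_0$ is the Euclidean Laplacian, (\ref{sec}) therefore gives
$$
|\Delta_0u|\leq C\bigl(r^2|D^2\sigma|+|D\sigma|+|\sigma|\bigr)\in L^2\,.
$$
After multiplying by a cut-off function we may assume that $u$ is supported in $\{r<\varepsilon\}$ and periodic in $z$. Expand $u$ in the Dirichlet eigenfunctions
$$
J_{|\nu|}(\lambda r)\,e^{i\nu\varphi+i\xi z},\qquad\nu\in(\vartheta+2\pi\Z)/\alpha\,,
$$
where $J_{|\nu|}$ is the Bessel function. Since $u\in H^1$ and the axis has capacity zero, Green's formula holds. So the partial sums $u_k$ satisfy $u_k\to u$ and $\Delta_0u_k\to\Delta_0u$ in $L^2$.

Because $\alpha\leq\pi$, every exponent satisfies $\nu=0$ or $|\nu|\geq1$. This is the decisive use of the angle bound. An eigenfunction with $\nu\in\{0,\pm1\}$ is smooth in the Cartesian coordinates. The others have bounded gradient and Hessian $O(r^{|\nu|-2})=o(1/r)$. Hence the axis contributes no boundary term when we integrate by parts, and the convex boundary $r=\varepsilon$ contributes with the favourable sign:
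$$
\|\nabla^2u_k\|\leq\|\Delta_0u_k\|\,.
$$
It follows that $\nabla^2u\in L^2$. So both $|\sigma|$ and $v$ are in $H^1$ near $p$, and they are bounded by (\ref{kato}).

\medskip\noindent Step 2: $p$ is a vertex.

Let $r$ now be the distance from $p$. By Step 1, the inequalities (\ref{kato}) hold across the three edges, and $\sigma$ is bounded on a small sphere about $p$. Radial integration again gives $\sigma\in H^1$, so the subharmonic function $|\sigma|$ is bounded.

Test the second inequality in (\ref{kato}) against truncations of the radial Green's function, which behaves like $1/r$. This gives $\int v^2/r<\infty$ near $p$. The mean value inequality on annuli yields
$$
\sup_{r=s}v^2\leq Cs^{-3}\int_{s/2<r<2s}v^2=o(s^{-2})\,.
$$
On a small ball the equation $\Delta\psi=-C\psi$ has positive radial solutions $\psi_0\sim1$ and $\psi_1\sim1/r$. By the maximum principle $v\leq A\psi_0+\varepsilon\psi_1$ for some fixed $A$ and all $\varepsilon>0$. So $v$ is bounded.
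\end{pf}

\begin{prop}\label{vanishing}
Suppose that a class in $H^1(M,\E)$ has a representative in $L^2$ and restricts to zero on a standard ball about each singular point. Then it is zero.
\end{prop}

\begin{pf}
Project the representative orthogonally to the complement of $dC_c^\infty(M,\E)$ in $L^2$. The result $\omega$ is closed and coclosed, hence smooth. It represents the same class: the difference is an $L^2$-limit of exact forms, so it is exact by Poincar\'e duality.

Near each singular point $\omega=d\sigma$, so by Lemma \ref{bounded} the form $\omega$ is bounded on bounded sets. Applying (\ref{weitz}) to $\chi\omega$ gives
$$
\int\chi^2|\omega|^2\leq\int|\nabla\chi|^2|\omega|^2
$$
for every Lipschitz function $\chi$ with compact support in $M$. Take $\chi=\chi_k\eta_R$, where $\eta_R$ has bounded support, equals $1$ on the $R$-ball about a base point, and satisfies $|\nabla\eta_R|\leq1/R$. Letting $k\to\infty$ and then $R\to\infty$ gives $\omega=0$.
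\end{pf}

\subsection{The representation variety}

A {\em core} of $M$ is the compact manifold $K$ that remains after removing standard neighbourhoods of the nodes and torus cusps, and thin tubes about the edges. Let $\mu_1,\ldots,\mu_N$ be meridians of the edges. Let $(m_j,l_j)$, $j=1,\ldots,k$, be bases of the fundamental groups of the torus cusps.

\begin{lemma}
$\rho$ is irreducible.
\end{lemma}

\begin{pf}
Let $X$ be hyperbolic, and suppose that $\rho$ fixes a point at infinity. There is no funnel, since the three axes of a funnel have no common endpoint. The gradient of a Busemann function descends to a unit vector field of divergence $2$ on $M$. But $M$ has finite volume and carries compactly supported cut-off functions $\chi\to1$ with $\int|\nabla\chi|\to0$. This contradicts the divergence theorem.

Let $X$ be spherical. A reducible $\rho$ fixes a non-zero vector in $\mathfrak{su}(2)$, which defines a Killing field of constant length on $M$. This field is tangent to each edge, so there are no vertices and it generates a flow of isometries of $X$. The closure of the flow is a torus. A circle subgroup with nearby generator acts without fixed points and preserves $\Sigma$. Thus $X$ is Seifert fibered, which we excluded.
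\end{pf}

\begin{thm}\label{traces}
The traces of $\mu_1,\ldots,\mu_N,m_1,\ldots,m_k$ are holomorphic coordinates on the $\SL_2(\C)$-character variety of $M$ near $\rho$.
\end{thm}

\begin{pf}
We quote Thurston's bound, cf.~\cite[Theorem 5.6]{Thu}, \cite[Proposition 3.2.1]{CS}. If $\rho$ is irreducible and maps no boundary torus of $K$ into $\{\pm1\}$, then the character variety has dimension at least
$$
-3\chi(K)+\#\{\text{tori in }\partial K\}
$$
at $\rho$. Here $-3\chi(K)=-\frac32\chi(\partial K)$ is $\frac32$ times the number of nodes, which is the number of non-closed edges. So the bound equals $N+k$. The Zariski tangent space embeds in $H^1(M,\E)$. It therefore suffices to show that a class $z\in H^1(M,\E)$ along which all $N+k$ traces are stationary is zero.

{\em Edges.} The space $H^1(\langle\mu_e\rangle,\E)\cong\C$ is detected by the derivative of the trace. So $z$ vanishes on each segment of the tube about an edge.

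{\em Nodes.} Let $P$ be the thrice-punctured sphere around a node. The three axes are distinct, so $H^0(P,\E)=0$. Hence $\dim H^1(P,\E)=3$, and $H^2(P,\partial P;\E)=0$ by duality. Consequently
\begin{equation}\label{pants}
H^1(P,\E)\longrightarrow H^1(\partial P,\E)\cong\C^3\quad\text{is an isomorphism,}
\end{equation}
and $z$ vanishes near the node.

{\em Torus cusps.} For $\gamma$ in the cusp group write
$$
\rho(\gamma)=\pm\begin{pmatrix}1&c_\gamma\\0&1\end{pmatrix},\qquad z(\gamma)=\begin{pmatrix}a_\gamma&b_\gamma\\e_\gamma&-a_\gamma\end{pmatrix}.
$$
The derivative of the trace of $m$ is $\pm c_me_m$, so $e_m=0$. The relation $(\Ad\rho(m)-1)z(l)=(\Ad\rho(l)-1)z(m)$ gives $e_l=0$ and $c_ma_l=c_la_m$. After subtracting a coboundary, only the entries $b_\gamma$ remain. So on the cusp $z$ is represented by a constant 1-form on the torus times a parabolic Killing field. At depth $t$ these factors have size $e^t$ and $e^{-t}$, so their product is bounded.

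Now cover a neighbourhood of $\Sigma$ by node neighbourhoods and tube segments, overlapping in short tube segments. On each of them a de Rham representative of $z$ has a primitive. On the overlaps the primitives differ by flat, hence bounded, sections. Patch them with a partition of unity and subtract the derivative of the result. Together with the description on the cusps, this gives a bounded representative of $z$ supported in a set of finite volume. By Proposition \ref{vanishing}, $z=0$.
\end{pf}

Let $\rho'$ be close to the holonomy of $X$; in the spherical case we perturb both factors. On the $j$-th torus cusp, $\rho'$ is either parabolic or has an axis. In the second case let $u_j,v_j$ be the small complex lengths of $m_j,l_j$. We say that $\rho'$ {\em fills} the cusp if
\begin{equation}\label{fill}
p_ju_j+q_jv_j=i\theta_j\quad\text{with coprime integers $p_j,q_j$ and }0<\theta_j\leq2\pi\,.
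\end{equation}

\begin{lemma}\label{ET}
Suppose that $\rho'$ is close to the holonomy of $X$, maps the meridians to rotations, and on each torus cusp is parabolic or fills it. Then $\rho'$ is the holonomy of a cone-manifold $X(\rho')$, obtained by perturbing the metric on $K$ and attaching standard pieces. It is unique up to isometry among cone-manifolds obtained in this way. If no cusp is filled, it has the topological type of $X$.
\end{lemma}

\begin{pf}
By the Ehresmann-Thurston principle \cite{Gol}, $\rho'$ is the holonomy of a nearby metric on a neighbourhood of $K$. Any two such metrics are isometric after shrinking the neighbourhood.

Along an edge we attach the tube about the axis of $\rho'(\mu_e)$. At a node, (\ref{pants}) and the implicit function theorem show that nearby representations of $\pi_1P$ with equal boundary traces are conjugate by an element close to the identity. So $\rho'|_{\pi_1P}$ is the holonomy of a slightly moved node model with the new angles. We attach this model, whose edges lie on the same axes as the tubes. At a torus we attach a cusp or, if (\ref{fill}) holds, a solid torus with cone-angle $\theta_j$ along its core \cite[Chapter 4]{Thu}. All these pieces are determined by $\rho'$.
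\end{pf}

A {\em deformation} is a family $X_t$ which near each $t_0$ has the form $X_{t_0}(\rho_t)$, with $\rho_t$ continuous and no cusp filled.

\begin{cor}[local rigidity]\label{local}
Every path of cone-angles in $(0,\pi]^N$ starting at those of $X$ is realized for a short time by a unique deformation of $X$.
\end{cor}

\begin{pf}
In Theorem \ref{traces} prescribe the traces $\pm2\cos(\alpha_e/2)$ on the meridians and $\pm2$ on the $m_j$. Then apply Lemma \ref{ET}.

In the spherical case we do this for both factors. The resulting characters are real, because complex conjugation preserves the prescribed traces. An irreducible representation with real character preserves a hermitian form, which is definite near a unitary representation. So both factors stay in $\SU(2)$. Since their meridian traces agree, the meridians act as rotations.
\end{pf}

\begin{cor}[uniform Dehn filling]\label{uniform}
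Let $X$ be admissible and $\zeta>0$. There is $\varepsilon>0$ such that the following holds for all $\rho'$ as in Lemma \ref{ET} that are sufficiently close to $\rho$ and have all $\theta_j\geq\zeta$. The cone-manifold $X(\rho')$ can be deformed along any path of cone-angles which keeps the $\alpha_e$ within $\varepsilon$ of those of $X$ and the $\theta_j$ in $[\zeta,2\pi]$.
\end{cor}

\begin{pf}
By Theorem \ref{traces}, the complexified angles $\alpha_e$ and the numbers $w_j=u_j^2$ are coordinates on a fixed polydisc about $\rho$. We take it so small that Lemma \ref{ET} applies on it.

The logarithms of the commuting isometries representing $l_j$ and $m_j$ are proportional. Their ratio $\tau_j=v_j/u_j$ is holomorphic, and at $\rho$ it is the non-real modulus of the cusp. So we may assume $|p+q\tau_j|\geq C^{-1}(|p|+|q|)$ on the polydisc. The conditions at the cusps read
$$
w_j=-\frac{\theta_j^2}{(p_j+q_j\tau_j(\alpha,w))^2}\ \text{ (filled)},\qquad w_j=0\ \text{ (not filled).}
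$$
If $\rho'$ is close to $\rho$ and $\theta_j\geq\zeta$, then $|p_j|+|q_j|$ is large. The right-hand sides and their $w$-derivatives are $O((|p_j|+|q_j|)^{-2})$, uniformly in $(\alpha,\theta)$. They therefore define a contraction of the $w$-polydisc. Its unique fixed point depends continuously on $(\alpha,\theta)$ and passes through $\rho'$.
\end{pf}

\section{Global rigidity}

\subsection{Geometric properties of cone-3-manifolds}

Pointed cone-manifolds $X_n$ converge {\em geometrically} to $X_\infty$ if larger and larger balls of $X_\infty$ map onto almost equally large balls of $X_n$ by embeddings that match the singular loci and have bilipschitz constants tending to $1$. On compact sets the developing maps, the holonomies and the standard balls then converge. So on a compact set $X_n$ is a small perturbation of $X_\infty$ of the kind described in Lemma \ref{ET}. A point is {\em $r$-thick} if it is the centre of an embedded smooth ball of radius $r$.

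\begin{thm}[{\cite[Sections 3 and 5]{BLP}}]\label{blp}
Consider orientable cone-3-manifolds without boundary, and fix $r,R>0$ and $0<\zeta\leq\eta<\pi$.
\begin{enumerate}
\item A sequence of curvature $-1$, or of curvature $+1$, with cone-angles $\leq\pi$ and $r$-thick base points has a geometrically convergent subsequence.
\item A hyperbolic one with cone-angles in $[\zeta,\eta]$ and diameter $\geq R$ has an $r'$-thick point, where $r'=r'(R,\zeta,\eta)>0$.
\item A hyperbolic one with cone-angles in $[\zeta,\eta]$ and finite volume has finitely many ends, all of them cusps with compact cross-section.
\end{enumerate}
\end{thm}

We also use Schl\"afli's formula \cite{CHK}. For closed cone-manifolds of curvature $\kappa$ with edge lengths $\ell_e$ it reads $2\kappa\,d\!\operatorname{vol}=\sum\ell_e\,d\alpha_e$.

\begin{lemma}\label{volume}
The volume is bounded along a hyperbolic deformation in which no node is a cusp.
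\end{lemma}

\begin{pf}
This is the argument of \cite[Proposition 1.3.2]{Koj}. Remove the funnels and double. Triangulate the result with $\Sigma$ in the 1-skeleton and with the torus cusps as ideal vertices. The same triangulation serves along the whole deformation.

Straighten the developing map on each simplex. The geodesic homotopy to the straightened map keeps every singular edge in its axis and has bounded tracks in the cusps. By Stokes' theorem the volume is the sum of the signed volumes of the straight simplices. These are universally bounded.
\end{pf}

A {\em cap} is a hyperbolic standard ball about a vertex, a torus cusp, or the metric completion of a tube. Here a tube is the quotient of the universal cover of a punctured solid cylinder by a lattice $\Z^2$ of screw motions. Away from its centre, a cap is foliated by compact, strictly convex, parallel surfaces.

\begin{lemma}\label{cap}
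Let $Y$ be a hyperbolic cone-3-manifold without boundary and with cone-angles $<\pi$. Let $C\subset Y$ be a closed domain with compact, strictly concave boundary. Suppose that along a component $S$ of $\partial C$ the outside of $C$ is isometric to a collar of the boundary of a cap $Q$. Then $S$ bounds a copy of $Q$ outside $C$. If $Q$ is a tube, its holonomy satisfies (\ref{fill}), with $\theta$ equal to $2\pi$ or to a cone-angle of $Y$.
\end{lemma}

\begin{pf}
Let $S_t$ be the leaf at distance $t$ from $\partial Q$. Suppose that the isometry extends to an embedding of $\bigcup_{t<s}S_t$ outside the interior of $C$, and that $S_s$ is still a leaf. By completeness the map extends continuously to $S_s$. Let $q\in S_s$ have image $p$.

The part already embedded subtends at $p$ half the solid angle of $q$. This half is $2\pi$ if $q$ is smooth, and $\alpha$ if $q$ lies on an edge of angle $\alpha$. On the other hand, the full solid angle is $2\alpha<2\pi$ at an interior point of an edge, and $\alpha+\beta+\gamma-2\pi<\alpha$ at a vertex with angles $\alpha,\beta,\gamma$. So $p$ is smooth in the first case, and an interior point of the edge in the second. Hence the map continues across $S_s$ as a local isometry.

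Two strictly convex surfaces that touch cannot have disjoint concave sides, because each of these sides contains a punctured disc in the common tangent plane. Therefore the image of $S_s$ is embedded and misses $C$. So the embedding extends beyond $s$, and thus to all leaves.

Apart from $S$, the frontier of the image lies in the image of the centre of $Q$, which has dimension at most one. Deleting such a set does not change the length metric of $Y$. So $S$ bounds a copy of the completion $Q$. Finally, the completion of a tube is a manifold only if a relation of the form (\ref{fill}) holds, and then $\theta$ is the angle around its core.
\end{pf}

\subsection{The hyperbolic case}

Let $X$ be admissible with cone-angles $\alpha=(\alpha_e)$. Choose {\em pairwise distinct} integers $n_e\geq4$ with $\beta_e=2\pi/n_e<\alpha_e$, and put $\alpha(t)=\beta+t(\alpha-\beta)$.

\subsubsection{Deforming into an orbifold}

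\begin{prop}\label{path}
There is a deformation $(X_t)_{t\in[0,1]}$ with $X_1=X$ and cone-angles $\alpha(t)$.
\end{prop}

\begin{pf}
{\bf(openness)} By Corollary \ref{local} the deformation exists on a maximal interval containing $1$, and this interval is open in $[0,1]$.

\smallskip\noindent{\bf(closedness)} Suppose that the interval is $(a,1]$. Choose $t_n\searrow a$ with $t_1<1$, and write $X_n=X_{t_n}$. On $(a,t_1]$ the cone-angles lie in some $[\zeta,\eta]\subset(0,\pi)$. They are strictly monotone, so we may assume that no node is a cusp there. By Lemma \ref{volume} the volumes are bounded above.

We first find uniformly thick base points. If there is a funnel, its turnover converges to a hyperbolic turnover, and we take a point of the funnel at distance $1$ from it. Otherwise we apply Theorem \ref{blp}(2), for which we need a lower diameter bound. This is trivial if $X_n$ has a cusp. If $X_n$ is closed, Schl\"afli's formula gives $\operatorname{vol}X_n\geq\operatorname{vol}X_{t_1}$, and volume comparison bounds the diameter from below.

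After passing to a subsequence, $X_n$ converges geometrically to some $X_\infty$. Funnels that stay at bounded distance converge to funnels. Their turnovers remain embedded and disjoint, since otherwise $X_n$ would contain a thin $I$-bundle with totally geodesic boundary, which is impossible in negative curvature. The rest of $X_\infty$ has finite volume, and we apply Theorem \ref{blp}(3) to it, doubled along its boundary if it has any. A closed orientable Euclidean cone-surface with angles $<\pi$ is a torus or a turnover. Hence $X_\infty$ is admissible.

Cut off the cusps of $X_\infty$ along horospherical cross-sections. For large $n$, the manifold $X_n$ contains a small perturbation of what remains. Its holonomy $\rho_n$ converges to that of $X_\infty$. Move each cross-section slightly to a level surface $S$ of the function determined by $\rho_n$. For a turnover this is the function $f$ of the node model. For a torus it is a Busemann function or the distance from the axis.

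The angles decrease strictly, so the angle sum of such a turnover in $X_n$ exceeds its limit $2\pi$. Its model is therefore a ball. Thus every $S$ has the collar of a cap, and by Lemma \ref{cap} it bounds that cap. As $X_n$ is connected, we conclude that
$$
X_n=X_\infty(\rho_n)\,,
$$
where every filling angle is $2\pi$ or one of the $\alpha_e(t_n)$.

Now apply Corollary \ref{uniform} to $X_\infty$ and fix a large $n$. It allows us to deform $X_n$ along $\alpha(t)$, $t\in[a,t_n]$, keeping the filling angles $2\pi$ fixed. This contradicts the maximality of $(a,1]$.
\end{pf}

\subsubsection{Returning to the given cone-angles}

Let $X'$ have the same topological type and the same cone-angles as $X$. Deform both by Proposition \ref{path}. Let $\mathcal I$ be the set of $t\in[0,1]$ for which there is an isometry $X_t\to X'_t$ matching corresponding edges.

At $t=0$ all nodes are funnels, since $n_e\geq4$. Remove the funnels and regard the boundary as a mirror. Then $X_0$ and $X_0'$ become homeomorphic complete hyperbolic 3-orbifolds of finite volume. By Mostow-Prasad rigidity \cite{Mos}, \cite{Pra}, isomorphic lattices in $\operatorname{Isom}\mathbf H^3$ are conjugate, so the two orbifolds are isometric. The isometry matches corresponding edges because the $n_e$ are distinct. Thus $0\in\mathcal I$.

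\smallskip\noindent{\bf(openness)} This is the uniqueness in Corollary \ref{local}.

\smallskip\noindent{\bf(closedness)} Let $t_n\to t$ with $t_n\in\mathcal I$. Fix a small smooth ball in $X_t$ outside the funnels. It persists in $X_{t_n}$. If the cusps of $X'_t$ are cut off far enough out, then for large $n$ the corresponding pieces of $X'_{t_n}$ have smaller volume than this ball. So the isometries keep the ball within bounded distance of a fixed core. By the Arzel\`a-Ascoli theorem they subconverge to an isometry $X_t\to X'_t$, which again matches the edges.

\smallskip
Hence $1\in\mathcal I$, and Theorem \ref{hyp} is proved.

\subsection{The spherical case}

Let $X$ be as in Theorem \ref{sph}, and put $\alpha_e(t)=(1-t)\alpha_e+t\pi$. We claim that $X$ can be deformed along this path for $t\in[0,1]$.

\smallskip\noindent{\bf(openness)} This is Corollary \ref{local}, which applies at each time because being Seifert fibered is a topological property.

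\smallskip\noindent{\bf(closedness)} Suppose that $X_t$ is defined for $t<a$, and let $t_n\nearrow a$. By Schl\"afli's formula $\operatorname{vol}X_{t_n}\geq\operatorname{vol}X$. For cone-angles $\leq\pi$, the Dirichlet polyhedron of a smooth point is convex in $\mathbf S^3$, and its interior embeds in the smooth part \cite[Section 3]{BLP}. A convex set of definite volume in $\mathbf S^3$ contains a ball of definite radius. So there are uniformly thick base points, and Theorem \ref{blp}(1) provides a limit $X_\infty$.

All diameters are at most $\pi$. Hence $X_\infty$ is closed, and $X_{t_n}=X_\infty(\rho_n)$ for large $n$. Corollary \ref{local}, applied to $X_\infty$, extends the deformation to $t=a$. This proves the claim.

\smallskip
Given $X'$ of the same topological type and with the same cone-angles, we thus reach homeomorphic spherical orbifolds $X_1=\mathbf S^3/G$ and $X_1'=\mathbf S^3/G'$. In dimension three the homeomorphism may be taken to be a diffeomorphism of orbifolds. It lifts to a diffeomorphism of $\mathbf S^3$ inducing an isomorphism $G\to G'$.

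\begin{thm}[\cite{deR}]
Two orthogonal transformations of finite order which are conjugate by a diffeomorphism of the sphere are conjugate in the orthogonal group.
\end{thm}

So the two representations of $G$ on $\R^4$ have the same character. Hence there is an isometry $X_1\to X'_1$ inducing the given isomorphism $G\to G'$.

This isometry matches corresponding edges. Indeed, all cone-angles are $\pi$, so every vertex has stabilizer $(\Z/2)^2$, which reflects each singular circle of $\mathbf S^3$ through that vertex. Each singular circle therefore projects onto a single edge. So the edges correspond bijectively to the conjugacy classes of involutions in $G$ that fix a circle.

As in the hyperbolic case, the set of $t$ for which $X_t$ and $X_t'$ are isometric with matching edges is open by Corollary \ref{local} and closed by the Arzel\`a-Ascoli theorem. It contains $1$, hence also $0$. This proves Theorem \ref{sph}.

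\end{document}
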